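\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{limcon}{Limit Conditions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{A Short Proof of Global Universality for Macdonald Plane Partitions}
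\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn proved that periodically weighted Macdonald plane partitions have a limit shape and Gaussian free field fluctuations. We give a short proof that uses only classical facts about Macdonald polynomials and textbook complex analysis. The moments come from one partial fraction expansion, and the geometry from one monotonicity property. The proof also removes the condition that the observed slices be separated from singular points.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{skew plane partition} is a filling of a skew Young diagram by nonnegative integers that decrease weakly along rows and columns. Drawn as stacks of cubes it is a stepped surface, or a lozenge tiling. Read along diagonals it is a sequence of interlacing partitions. Weighting this sequence by skew Macdonald polynomials gives a Macdonald process \cite{BC}, called a \emph{Macdonald plane partition}. The $r^{\mathrm{volume}}$ measure is the basic example.

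Kenyon and Okounkov \cite{KO} predicted that random stepped surfaces fluctuate like a Gaussian free field. Ahn \cite{A} proved this for Macdonald plane partitions with periodic weights and a large class of back walls. His method was later carried over to other models, for instance in \cite{LV}. A different method, based on loop equations, treats trapezoidal domains \cite{GH}. This article reproves Ahn's theorems. We keep his observables and the method of moments, and replace the main steps as follows.

\emph{Moments.} The proof in \cite{A} imports Negut's operators \cite{N,GZ}, extends them to formal Macdonald processes, and collapses the resulting integrals with a dimension reduction theorem from \cite{GZ}. We work with finitely many numerical variables and use the Lax matrix of Nazarov and Sklyanin \cite{NS}. Their identity, which they derived from Cherednik operators, is proved here by one partial fraction expansion. The limiting integrals are then evaluated by Spitzer's identity \cite{Sp}, whose short proof we include.

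\emph{Gaussianity.} One product bound dominates all centered moments, including those at singular points. It replaces the cumulants, the spanning tree estimates and the $q$-Pochhammer asymptotics of \cite{A}.

\emph{Geometry.} In \cite{A}, as in \cite{BMRT}, the liquid region is found by following the roots of an equation. Ahn also classifies the back walls, parametrizes the frozen boundary, and inverts a Stieltjes transform by tracking all the roots. We observe that one integral is monotone along semicircles. This produces a curve from which the complex structure, the limit shape and the covariance are all read off.

Finally, a short change of measure removes the separation from singular points assumed in \cite{A}, where it was expected to be unnecessary.

Several ideas are borrowed. Lax operators were used to prove Gaussian fluctuations for Jack measures by Moll \cite{Mo}, who combined them with Toeplitz operator theory, and for Jack generating functions by Huang \cite{H}. Iterating difference operators on product functions comes from \cite{BC,BCGS}. Expanding the cross terms over graphs, and letting contours meet at distinct angles at a zero of the integrand, are taken from \cite{A}. Our description of the level curve is in the spirit of Biane's \cite{Bi}.

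Section \ref{sec:model} states the results and Section \ref{sec:obs} proves the moment formula. Sections \ref{sec:wall} and \ref{sec:asymp} find its limit. Section \ref{sec:cpx} contains the geometry, and Section \ref{sec:end} completes the proofs.

\begin{notation}
We write $\ii=\sqrt{-1}$, $\HH$ for the upper half plane, and $\overline X=X-\E X$ for a random variable $X$. Contours are positively oriented, and $Dz=\prod_j\frac{dz_j}{2\pi\ii z_j}$. The constants in $\lesssim$ and $\asymp$ do not depend on $\e$ or on the integration variables.
\end{notation}

\section{Model and Results}\label{sec:model}

\subsection{The measure}
A \emph{back wall} is a continuous function $B$ on an interval with integer endpoints, with slope $0$ or $1$ between consecutive integers. Call a half-integer \emph{rising} if $B'=1$ there, and \emph{flat} otherwise. Throughout, $a$ denotes a rising half-integer and $b$ a flat one. A skew plane partition with wall $B$ is a sequence of partitions $\pi^v$, empty at both ends, that gains a horizontal strip across each $a$ and loses one across each $b$.

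Fix $\alpha,\ft>0$ and a $p$-periodic positive sequence $(s_v)$ with $s_0\cdots s_{p-1}=1$. Let $\sigma_{v+1/2}=s_0\cdots s_v$, extended periodically. For $\e>0$ put
\[
t=e^{-\ft\e},\qquad q=t^\alpha,\qquad u_{v+1/2}=e^{\e(v+1/2)}/\sigma_{v+1/2}.
\]
With $P,Q$ the skew Macdonald polynomials with parameters $(q,t)$, the measure of \cite{A} is
\begin{equation}\label{eq:model}
\P(\pi)=\frac1Z\prod_a P_{\pi^{a+1/2}/\pi^{a-1/2}}(u_a)\prod_b Q_{\pi^{b-1/2}/\pi^{b+1/2}}(1/u_b).
\end{equation}
The weights are assumed summable. By homogeneity they equal $\prod_v(s_ve^{-\e})^{|\pi^v|}$ times a Macdonald weight, which is $1$ when $\alpha=1$.

On the vertical line through $v$, the horizontal lozenges occupy the intervals $[Y_i-1,Y_i]$, where $Y_i=B(v)+\alpha\pi^v_i-i+1$. The rest of the line consists of the segments $[y_j,y_j+\alpha]$, where $y_j=B(v)+\alpha(j-1)-(\pi^v)'_j$ and the prime denotes the conjugate partition. The \emph{height function} $h(v,y)$ is $1/\alpha$ times the total length of these segments below $y$. When $v$ increases by one, each $y_j$ increases by $0$ or $1$. Hence
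\begin{equation}\label{eq:interlace}
h(v,y-1)\le h(v+1,y)\le h(v,y),
\end{equation}
and $\alpha h$ is $1$-Lipschitz in each variable.

\begin{limcon}
There are integers $V_0^\e<\dots<V_n^\e$, the first and last being the ends of the wall, such that $B'$ is $p$-periodic on each \emph{piece} $(V_{\ell-1}^\e,V_\ell^\e)$. As $\e\to0$ we have $\e V_\ell^\e\to V_\ell$, where $-\infty\le V_0<\dots<V_n\le\infty$, and $\e B(x/\e)\to\cB(x)$ locally uniformly on $I=(V_0,V_n)$.
\end{limcon}

We take $\cB'>0$ on the first piece and $\cB'<1$ on the last. Otherwise the piece carries only empty partitions and can be deleted.

Let $\tau_1\ge\dots\ge\tau_p$ be the values of $\sigma$ over a period. For $x\in I$ define, with closures taken in $[0,\infty]$,
\[
S_x^-=\operatorname{cl}\{e^\xi/\tau_j:\ V_0<\xi<x,\ j\le p\cB'(\xi)\},\qquad
S_x^+=\operatorname{cl}\{e^\xi/\tau_j:\ x<\xi<V_n,\ j>p\cB'(\xi)\}.
\]
Put $S_x=S_x^-\cup S_x^+$, $\rho_<(x)=\max S_x^-$ and $\rho_>(x)=\min S_x^+$. We will see that $\rho_<\le\rho_>$. The point $x$ is \emph{singular} if equality holds. A \emph{crossing point} for $x$ is any $\rho\in(\rho_<(x),\rho_>(x))$, or the common value if $x$ is singular. The limit objects are described by
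\begin{equation}\label{eq:f}
f_x(z)=-\cB(x)+\frac1p\int_{V_0}^x\sum_{j\le p\cB'(\xi)}\frac{e^\xi\,d\xi}{e^\xi-\tau_jz}-\frac1p\int_x^{V_n}\sum_{j>p\cB'(\xi)}\frac{\tau_jz\,d\xi}{e^\xi-\tau_jz},\qquad z\notin S_x.
\end{equation}

\subsection{Results}
From now on we assume the Limit Conditions, and that \emph{there are finitely many singular points}. This is the hypothesis $\cB\in\mathfrak B^\Delta$ of \cite{A}.

\begin{theorem}\label{thm:LLN}
There is a function $\cH$ on $I\times\R$, $1$-Lipschitz in each variable and independent of $\alpha,\ft$, with the following property. If $\e v\to x\in I$, then $\e h(v,y/\e)\to\cH(x,y)/\alpha$ in probability, uniformly for $y$ bounded above. For every $c>0$ and every crossing point $\rho$,
\begin{equation}\label{eq:laplace}
\int_\R\cH(x,y)e^{-cy}\,dy=\frac1{c^2}\oint_{|z|=\rho}e^{cf_x(z)}\,Dz.
\end{equation}
The gradient of $\cH$ is given by \eqref{eq:grad} below.
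\end{theorem}

Where $\nabla\cH$ exists, the proportions of the three lozenges are $p_1=1-\partial_y\cH$, $p_2=-\partial_x\cH$ and $p_3=1-p_1-p_2$. The \emph{liquid region} is the set where all three are positive. There the \emph{complex slope} $z(x,y)\in\HH$ is defined by
\begin{equation}\label{eq:slope}
\pi p_1=\arg z,\qquad \pi p_2=-\frac1p\sum_{j=1}^p\arg(1-\tau_jz).
\end{equation}
Along a ray from $0$, each $-\arg(1-\tau_jz)$ increases from $0$ to $\pi-\arg z$. So \eqref{eq:slope} is a bijection between $\HH$ and positive triples of sum $1$.

Let $\mathfrak H$ be the Gaussian free field on $\HH$, the centered Gaussian field with covariance $\Gr(z,w)=-\frac1{2\pi}\log\left|\frac{z-w}{z-\bar w}\right|$.

\begin{theorem}\label{thm:GFF}
The map $\zeta(x,y)=e^xz(x,y)$ is a diffeomorphism from the liquid region onto $\HH$, independent of $\alpha,\ft$. For any positive integers $k_1,\dots,k_m$ and any integers $v_\beta$ with $\e v_\beta\to x_\beta\in I$,
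\[
\left(\sqrt{\alpha\pi}\int\overline h(v_\beta,y/\e)\,e^{-k_\beta\ft y}\,dy\right)_{\beta=1}^m\longrightarrow\left(\int\mathfrak H(\zeta(x_\beta,y))\,e^{-k_\beta\ft y}\,dy\right)_{\beta=1}^m
\]
in distribution. The integrals on the right run over vertical sections of the liquid region.
\end{theorem}

\begin{remark}
The arXiv text of \cite{A} has $\alpha\ft\sqrt\pi$ in place of $\sqrt{\alpha\pi}$. The two agree for $\alpha=\ft=1$, but the former cannot hold in general. Indeed, for $\alpha=1$ the choices $(k,\ft)=(2,1)$ and $(1,2)$ give the same integral of $\overline h$. The cause is a factor $\lim\e^{-2}(1-q)(t^{-1}-1)=\alpha\ft^2$ missing from the covariance there. We have also written the proportions and \eqref{eq:slope} so that, for $p=1$, the triangle $(0,1,z)$ has angles $\pi p_i$, as intended in \cite{A}.
\end{remark}

\begin{remark}
The theorems extend to walls that are infinite for fixed $\e$. Conditioning on $\pi^v=\emptyset$ for $|v|\ge N$ gives a finite wall. As $N\to\infty$ the laws converge in total variation, and means of nonnegative variables converge by monotone convergence. Now apply the theorems with $N=N(\e)$ growing fast enough.
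\end{remark}

\section{Joint Moments of Observables}\label{sec:obs}

This section proves an exact moment formula. For $\lambda=\pi^v$ with at most $N$ parts, put
\[
\wp_k(v)=t^{kB(v)}\Big(t^{-kN}+(1-t^{-k})\sum_{i=1}^N(q^{\lambda_i}t^{1-i})^k\Big).
\]
This does not depend on $N$. The function $\alpha\partial_yh$ is the indicator of $[B(v)-N,\infty)$ minus the indicators of $[Y_i-1,Y_i]$ for $i\le N$. So integration by parts gives
\begin{equation}\label{eq:X}
X_k(v):=\int h(v,y/\e)e^{-k\ft y}\,dy=\frac{\wp_k(v)}{\alpha\e(k\ft)^2}.
\end{equation}
Instead of these power sums we study the corresponding complete symmetric functions, defined by
\[
\sum_{k\ge0}M_k(v)s^k=\exp\sum_{k\ge1}\wp_k(v)\frac{s^k}k.
\]
Thus $\wp_k=\cN_k(M_1,\dots,M_k)$, where Newton's polynomial $\cN_k$ is homogeneous of degree $k$ if $\deg M_l=l$. Explicitly, $M_k(v)=t^{kB(v)}m_k(\pi^v)$, where
\begin{equation}\label{eq:mk}
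\sum_{k\ge0}m_k(\lambda)s^k=\frac{\mathsf e_\lambda(s/t)}{(1-st^{-N})\,\mathsf e_\lambda(s)},\qquad \mathsf e_\lambda(s)=\prod_{i=1}^N(1-sq^{\lambda_i}t^{1-i}).
\end{equation}
Set $\hbar=(1-q)(t^{-1}-1)\sim\alpha\ft^2\e^2$ and
\begin{align*}
G_v(z)&=t^{B(v)}\prod_{a<v}\frac{z-u_a/t}{z-u_a}\prod_{b>v}\frac{u_b-z}{u_b-tz},\\
C(z,w)&=\frac{(w-z)(w-qz/t)}{(w-qz)(w-z/t)}=1+\frac{\hbar zw}{(w-qz)(w-z/t)}.
\end{align*}
Given $v_1\le\dots\le v_m$ and positive integers $k_\beta$ with sum $K$, split $\{1,\dots,K\}$ into consecutive blocks of sizes $k_1,\dots,k_m$. If $j$ lies in block $\beta$, write $j\in\beta$ and $v(j)=v_\beta$. Define
\[
W_\beta=\prod_{j\in\beta}G_{v_\beta}(z_j)\prod_{j,j+1\in\beta}\frac1{1-\frac{qz_j}{tz_{j+1}}}\prod_{\substack{i,j\in\beta\\ i<j}}C(z_i,z_j),\qquad C_{\beta\gamma}=\prod_{i\in\beta,\,j\in\gamma}C(z_i,z_j).
\]

\begin{theorem}\label{thm:mom}
On any circles with $\max_{a<v(j)}u_a<|z_j|<\min_{b>v(j)}u_b$ and $|z_j|<t|z_{j+1}|$,
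\[
\E\prod_{\beta=1}^mM_{k_\beta}(v_\beta)=\oint\prod_\beta W_\beta\prod_{\beta<\gamma}C_{\beta\gamma}\,Dz.
\]
This holds for all positive parameters $u_a,u_b$ that make \eqref{eq:model} summable.
\end{theorem}

We use three facts from \cite[Chapter VI, \S\S3, 4, 7]{Mac}. Let $U=(u_1,\dots,u_N)$, let $T_j$ be the shift $u_j\mapsto qu_j$, and let $T_J=\prod_{j\in J}T_j$. First, $\cD(s)P_\lambda(U)=\mathsf e_\lambda(s)P_\lambda(U)$, where
\[
\cD(s)=\sum_{J\subset\{1,\dots,N\}}(-s)^{|J|}A_JT_J,\qquad A_J=t^{-\binom{|J|}2}\prod_{j\in J,\,l\notin J}\frac{u_j-u_l/t}{u_j-u_l}.
\]
The other two are the branching rule and the skew Cauchy identity:
\begin{equation}\label{eq:cauchy}
\sum_\mu P_\mu(U)P_{\lambda/\mu}(u)=P_\lambda(U,u),\qquad\sum_\lambda P_\lambda(U)Q_{\lambda/\mu}(1/u)=P_\mu(U)\prod_l\Pi(u_l/u).
\end{equation}
Here $\Pi(w)=\prod_{i\ge0}\frac{1-tq^iw}{1-q^iw}=\exp\sum_{r\ge1}\frac{1-t^r}{1-q^r}\frac{w^r}r$. Summing \eqref{eq:model} from left to right gives $Z=\prod_{a<b}\Pi(u_a/u_b)$. So summability means that
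\begin{equation}\label{eq:summable}
u_a<u_b\quad\text{whenever } a<b.
\end{equation}

Put $E(z)=\prod_{l=1}^N\frac{z-u_l/t}{z-u_l}$, $u_0=0$ and $T_0=1$. The \emph{Lax matrix} has the operator entries
\[
L_{ij}=\Big(\operatorname*{Res}_{z=u_j}\frac{E(z)}{z-u_i/t}\Big)T_j,\qquad0\le i,j\le N.
\]
For a function $F$ of $U$, let $H_kF$ be the $0$th entry of $L^k(F,\dots,F)^{\mathsf T}$. The next lemma is a form of the main identity of \cite{NS}.

\begin{lemma}\label{lem:lax}
$H_kP_\lambda(U)=m_k(\lambda)P_\lambda(U)$.
\end{lemma}

\begin{proof}
Let $R_j=\operatorname{Res}_{u_j}E$. Then $L_{ij}=\frac{R_j}{u_j-u_i/t}T_j$ for $j\ge1$, and $L_{i0}=t^{-N}\delta_{i0}$. Consider the rational function
\[
\Psi(w)=\sum_J(-s)^{|J|}A_J\prod_{j\in J}\frac{w-u_j/t}{w-u_j}\;T_JP_\lambda.
\]
We have $\Psi(\infty)=\mathsf e_\lambda(s)P_\lambda$ and $\Psi(0)=\mathsf e_\lambda(s/t)P_\lambda$. At $w=u_i/t$ the terms with $i\in J$ vanish. In the other terms the new product cancels the factors of $A_J$ with $l=i$ and leaves $t^{-|J|}$. Hence
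\[
\Psi_i:=\Psi(u_i/t)=\cD^{(i)}(s/t)P_\lambda,\qquad 1\le i\le N,
\]
where $\cD^{(i)}$ is the operator $\cD$ in the variables other than $u_i$. In the residue at $w=u_j$ only sets $J\ni j$ occur. The factors involving $u_j$ multiply to $R_j$, and the remaining sum is $-sT_j\cD^{(j)}(s/t)P_\lambda$. So the partial fraction expansion of $\Psi$ is
\[
\Psi(w)=\mathsf e_\lambda(s)P_\lambda+s\sum_{j=1}^N\frac{R_j}{u_j-w}T_j\Psi_j.
\]
Put $\Psi_0=\Psi(0)/(1-st^{-N})$. Evaluating at $w=u_i/t$ gives $\Psi_i=\mathsf e_\lambda(s)P_\lambda+s\sum_{j=0}^NL_{ij}\Psi_j$ for $0\le i\le N$. Iterating in powers of $s$ gives $\Psi_0=\mathsf e_\lambda(s)\sum_ks^kH_kP_\lambda$. Now compare with \eqref{eq:mk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
The observables are bounded, since the wall is finite. By continuity we may assume that the $u_a$ are generic.

Let $\psi,\varphi$ be holomorphic on a closed disc about $0$ with $U$ in its interior, and let $\varphi$ have no zeros there. For the vector $\Phi_j=\psi(u_j)\prod_{l\ge1}\varphi(u_l)$, the residue theorem gives
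\begin{equation}\label{eq:step}
(L\Phi)_i=\oint\psi(qz)\frac{\varphi(qz)}{\varphi(z)}\cdot\frac1{1-\frac{u_i}{tz}}\prod_{l\ge1}\Big(\varphi(u_l)\frac{z-u_l/t}{z-u_l}\Big)Dz.
\end{equation}
There is no pole at $u_i/t$ for $i\ge1$, because $E$ vanishes there. The integrand is a vector of the same form on any smaller disc inside $|u|<t|z|$. Its new $\psi$ is a multiple of $(1-\frac u{tz})^{-1}$, and the ratio $\varphi(qz')/\varphi(z')$ gains the factor $C(z',z)$. So \eqref{eq:step} can be iterated.

We use induction on $m$. Let $U=(u_a)_{a<v_1}$, $\Theta=\prod_{\beta\ge2}M_{k_\beta}(v_\beta)$ and $Z_1=\prod_{a<v_1<b}\Pi(u_a/u_b)$. Sum out the partitions to the left of $v_1$ using \eqref{eq:cauchy}. This gives $Z_1\E\Theta=\sum_\lambda c_\lambda P_\lambda(U)$, where $\lambda$ is the value of $\pi^{v_1}$ and $c_\lambda$ does not depend on $U$. By Lemma \ref{lem:lax},
\[
\E[M_{k_1}(v_1)\Theta]=t^{k_1B(v_1)}Z_1^{-1}H_{k_1}(Z_1\E\Theta).
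\]
The formula for $\E\Theta$ remains valid, on the same circles, when the $u_a$ decrease. It writes $Z_1\E\Theta$ as an integral of products $\prod_{a<v_1}\varphi(u_a)$, with
\[
\varphi(u)=\prod_{b>v_1}\Pi(u/u_b)\prod_{j>k_1}\frac{z_j-u/t}{z_j-u},\qquad\frac{\varphi(qz)}{\varphi(z)}=\prod_{b>v_1}\frac{u_b-z}{u_b-tz}\prod_{j>k_1}C(z,z_j).
\]
Starting from $\psi=1$, apply \eqref{eq:step} with the variables $z_{k_1},\dots,z_1$ in turn, and take the $0$th entry.
\end{proof}

\section{Back Walls and Gaps}\label{sec:wall}

The contours of Theorem \ref{thm:mom} pass between two families of parameters. Here we measure the room between them. Put
\[
\xi^-(v)=\max_{a<v}\log u_a,\qquad\xi^+(v)=\min_{b>v}\log u_b,\qquad g(v)=\xi^+(v)-\xi^-(v)>0.
\]
Both $\xi^\pm$ are nondecreasing in $v$, and they stay bounded when $\e v\to x\in I$. Since all our limits will be identified explicitly, we pass to subsequences freely. In particular we assume that $\xi^\pm(v)$ converge.

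Apply \eqref{eq:summable} inside one piece with $0<b-a<p$. It gives $\sigma_b<e^{p\e}\sigma_a$, so $\sigma_b\le\sigma_a$ for small $\e$. Thus the rising half-integers in a period carry exactly the values $\tau_j$ with $j\le p\cB'$. Each of the families $(u_a)_{a<v}$ and $(u_b)_{b>v}$ splits, by piece and residue class, into at most $np$ geometric progressions of ratio $e^{p\e}$. We call them \emph{runs}. The runs with $\gtrsim1/\e$ terms fill out $S_x^-$ and $S_x^+$ in the limit. Hence
\begin{equation}\label{eq:rho}
\rho_<(x)\le\lim e^{\xi^-(v)}\le\lim e^{\xi^+(v)}\le\rho_>(x).
\end{equation}

\begin{lemma}\label{lem:gap}
\textup{(i)} Suppose that $a<b$, that $\e a$ is bounded, and that $u_b/u_a\to1$. Then $\e(b-a)\to0$. For small $\e$, the points $a,b$ lie in adjacent pieces and $\log(u_b/u_a)=\e(b-a)$.

\textup{(ii)} Suppose that $\e v\to x\in I$ and $g(v)\to0$. Then $x$ is singular and equals some $V_\ell$, and $g(v)\ge\e|v-V_\ell^\e|$. Moreover $e^{\xi^-(v)}$ ends a run with $\gtrsim1/\e$ terms.
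\end{lemma}

\begin{proof}
(i) Along a subsequence $\e a\to\xi$ and $\e b\to\xi'$, while $\sigma_a$, $\sigma_b$ and the pieces containing $a,b$ are fixed. For every $x\in(\xi,\xi')$, the common limit of $u_a$ and $u_b$ lies in $S_x^-\cap S_x^+$, so $x$ is singular. Hence $\xi=\xi'$, and then $\sigma_a=\sigma_b$. If $a,b$ were in the same piece, then $e^x/\sigma_a\in S_x^-\cap S_x^+$ for all $x$ in that piece. This is also excluded.

(ii) Apply (i) to the pair $a<v<b$ attaining $\xi^\pm(v)$. Then $a<V_\ell^\e<b$ for some $\ell$, and $\e a,\e b\to x$. So $x=V_\ell$, $e^x/\sigma_a\in S_x^-\cap S_x^+$, and $g(v)=\e(b-a)\ge\e|v-V_\ell^\e|$. The run of $a$ starts within $p$ of $V_{\ell-1}^\e$.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

We now show that the $\wp_k$ are asymptotically Gaussian. A \emph{contour for $x$} is a curve
\[
\log z=\log\rho+j|\theta|+\ii\theta,\qquad-\pi\le\theta\le\pi,
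\]
with $j\ge0$ and $\rho$ a crossing point for $x$. For $x_1\le x_2$ take contours $\Gamma_1,\Gamma_2$ with $j=1,2$ and $\rho_1\le\rho_2$, where $\rho_1=\rho_2$ is allowed only if both points are singular. Put
\begin{equation}\label{eq:cov}
\mathcal C(x_1,c_1;x_2,c_2)=\frac1{(2\pi\ii)^2}\oint_{\Gamma_2}\oint_{\Gamma_1}\frac{e^{c_1f_{x_1}(z)}e^{c_2f_{x_2}(w)}}{(z-w)^2}\,dz\,dw.
\end{equation}
If $x$ is singular, then \eqref{eq:f} shows that on $\HH$ near $\rho$,
\begin{equation}\label{eq:local}
f_x(z)=\kappa\log(z-\rho)+(\text{a function holomorphic at }\rho),\qquad\kappa>0.
\end{equation}
So \eqref{eq:cov} converges absolutely for $c_1,c_2>0$. Lemma \ref{lem:green} shows that it does not depend on the contours.

In Section \ref{sec:end} we will also need a \emph{tilted} measure $\P'$. Given $\ell$ and an integer $A$, it is obtained by multiplying $u_a$ by $e^{-A\e}$ for $V_\ell^\e-A<a<V_\ell^\e$.

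\begin{theorem}\label{thm:asymp}
Given $K$ and $x_1\le\dots\le x_m$ in $I$, there is an integer $A\ge1$ with the following property. Let $v_1\le\dots\le v_m$ satisfy $\e v_\beta\to x_\beta$ and $g(v_\beta)\ge A\e$, and let $\sum k_\beta\le K$. Then
\begin{align*}
\E\wp_{k_\beta}(v_\beta)&\to\oint e^{k_\beta\ft f_{x_\beta}(z)}\,Dz,\\
\hbar^{-m/2}\,\E\prod_\beta\overline\wp_{k_\beta}(v_\beta)&\to\sum_{\text{pairings}}\ \prod_{\text{pairs }\beta<\gamma}k_\beta k_\gamma\,\mathcal C(x_\beta,k_\beta\ft;x_\gamma,k_\gamma\ft).
\end{align*}
The first integral is over a contour for $x_\beta$, and the sum is over pairings of $\{1,\dots,m\}$. The same holds for $\P'$, with $g$ computed from the tilted parameters.
\end{theorem}

\begin{proof}
\textbf{1. Contours and bounds.} These bounds matter only at singular points. Elsewhere everything converges uniformly on disjoint circles.

For an integral in $K$ variables as in Theorem \ref{thm:mom}, put
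\[
\log z_j=\xi_j+j|\theta_j|+\ii\theta_j,\qquad\xi_j=\xi^-(v(j))+\frac{j\,g(v(j))}{K+1},\qquad d_j=|\theta_j|+g(v(j)).
\]
Let $i<j$. Since $\xi^\pm$ are monotone, $\xi_j-\xi_i\ge\max\{g(v(i)),g(v(j))\}/(K+1)$. So for large $A$ the circles $|z_j|=e^{\xi_j}$ satisfy Theorem \ref{thm:mom}. Turning on the terms $j|\theta_j|$ proportionally deforms them to our contours and crosses no pole. By \eqref{eq:rho} and Lemma \ref{lem:gap}(ii), the $j$th contour converges to a contour for $\lim\e v(j)$.

Both $\big||\theta_i|-|\theta_j|\big|$ and $\big|\log|z_j/z_i|\big|$ are $\lesssim|z_i-z_j|$, and
\[
\log|z_j/z_i|=(\xi_j-\xi_i)+(j-i)|\theta_j|+i(|\theta_j|-|\theta_i|).
\]
Hence $|z_i-z_j|\gtrsim d_i+d_j$. As $d_j\ge A\e$, for large $A$ we get
\begin{equation}\label{eq:dist}
|z_j-rz_i|\gtrsim d_i+d_j,\qquad r\in\{1,\,q,\,1/t,\,q/t\}.
\end{equation}

Let $z=z_j$, $d=d_j$, $v=v(j)$, $x=\lim\e v$ and $\delta=\min(1,\ft/p)$. We claim that
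\begin{equation}\label{eq:G}
|G_v(z)|\lesssim d^{\delta},\qquad G_v(z)-e^{\ft f_x(z)}\to0\quad\text{for fixed }\theta_j\ne0.
\end{equation}
The factors of $G_v$ are $\frac{1-\chi/t}{1-\chi}$ with $\chi=u_a/z$, and $\frac{1-\chi}{1-t\chi}$ with $\chi=z/u_b$. If the logarithm of the parameter is at distance $\eta$ from $[\xi^-(v),\xi^+(v)]$, then
\begin{equation}\label{eq:chi}
|\chi|\lesssim e^{-\eta},\qquad|1-\chi|\asymp\min(1,d+\eta).
\end{equation}
By Taylor's formula, the logarithm of a factor of either kind is
\[
\frac\ft p\log\frac{1-\chi}{1-e^{-p\e}\chi}+O\Big(\frac{\e^2|\chi|}{|1-\chi|^2}\Big).
\]
Along a run the main terms telescope, and the errors sum to $O(\e/d)$. Therefore
\[
G_v(z)=t^{B(v)}e^{O(\e/d)}\prod_{\text{runs}}\Big(\frac{1-\chi}{1-e^{-p\e\nu}\chi}\Big)^{\ft/p},
\]
where $\nu$ is the number of terms of the run and $\chi$ belongs to its term with least $\eta$. Carrying out the integrals in \eqref{eq:f} gives the limit in \eqref{eq:G}. By \eqref{eq:chi} every ratio in the product is bounded. If $g(v)\to0$, the long run of Lemma \ref{lem:gap}(ii) has ratio $\lesssim d$. Otherwise $d\asymp1$. This proves \eqref{eq:G}.

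For $\P'$, count each tilted parameter as a run of one term. The long run then ends at $\eta=O(\e)$, and nothing else changes.

\textbf{2. Wick's formula for the $M_k$.} Write $C_{\beta\gamma}=1+(C_{\beta\gamma}-1)$ in Theorem \ref{thm:mom} and expand. By inclusion--exclusion,
\begin{equation}\label{eq:graphs}
\hbar^{-m/2}\,\E\prod_\beta\overline M_{k_\beta}(v_\beta)=\sum_\Omega\oint\hbar^{-m/2}\prod_\beta W_\beta\prod_{\{\beta<\gamma\}\in\Omega}(C_{\beta\gamma}-1)\,Dz,
\end{equation}
where $\Omega$ ranges over graphs on $\{1,\dots,m\}$ without isolated vertices. Let $\underline d_\beta=\min_{j\in\beta}d_j\ge\e$. By \eqref{eq:dist} and \eqref{eq:G},
\[
|C_{\beta\gamma}-1|\lesssim\frac\e{\underline d_\beta}\cdot\frac\e{\underline d_\gamma},\qquad|W_\beta|\lesssim\underline d_\beta\prod_{j\in\beta}d_j^{\delta-1}.
\]
For the second bound, replace each $d_j+d_{j+1}$ by the term whose index is farther from the minimizing index. Every vertex of $\Omega$ lies on an edge, so the product over edges is $\lesssim\prod_\beta\e/\underline d_\beta$. Thus every integrand in \eqref{eq:graphs} is
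\[
\lesssim\prod_j|\theta_j|^{\delta-1},
\]
which is integrable.

For fixed nonzero angles, $C_{\beta\gamma}-1=\hbar\sum_{i\in\beta,j\in\gamma}\frac{z_iz_j}{(z_i-z_j)^2}+o(\hbar)$. A graph without isolated vertices has more than $m/2$ edges unless it is a pairing. Let
\[
W_\beta^0=\prod_{j\in\beta}G_{v_\beta}(z_j)\prod_{j,j+1\in\beta}(1-z_j/z_{j+1})^{-1}.
\]
The simplified integrands obey the same bound. So dominated convergence gives $\E M_{k_\beta}(v_\beta)=\oint W_\beta^0\,Dz+o(1)$, and shows that \eqref{eq:graphs} equals
\begin{equation}\label{eq:wick}
\sum_{\text{pairings}}\ \prod_{\text{pairs }\beta<\gamma}\oint W_\beta^0W_\gamma^0\sum_{i\in\beta,\,j\in\gamma}\frac{z_iz_j}{(z_i-z_j)^2}\,Dz+o(1).
\end{equation}
All these integrals are bounded in $\e$.

\textbf{3. Return to the $\wp_k$.} For $G$ holomorphic on an annulus, put
\[
\cT_k[G]=\oint_{|z_1|<\dots<|z_k|}\prod_{j\le k}G(z_j)\prod_{j<k}(1-z_j/z_{j+1})^{-1}\,Dz.
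\]
Spitzer's identity states that
\begin{equation}\label{eq:spitzer}
\cN_k(\cT_1[G],\dots,\cT_k[G])=\oint G^k\,Dz.
\end{equation}
To prove it, let $[\,\cdot\,]_+$ keep the nonnegative powers of a Laurent series. For small $s$ put $\Phi=\exp(-[\log(1-sG)]_+)$. Then $[(1-sG)\Phi]_+=1$, that is, $\Phi=1+s[G\Phi]_+$. Iterating with Cauchy's formula gives $\Phi(0)=1+\sum_{k\ge1}s^k\cT_k[G]$. By definition $\Phi(0)=\exp\sum_k\frac{s^k}k\oint G^k\,Dz$, and \eqref{eq:spitzer} follows.

Replace $G$ by $(1+\eta\phi)G$ in \eqref{eq:spitzer} and differentiate at $\eta=0$. This gives
\begin{equation}\label{eq:dspitzer}
\sum_l\partial_l\cN_k(\cT_1[G],\dots,\cT_k[G])\,\cT_l[G;\phi]=k\oint G^k\phi\,Dz,
\end{equation}
where $\cT_l[G;\phi]$ is $\cT_l[G]$ with the extra factor $\sum_j\phi(z_j)$.

Now expand $\wp_k=\cN_k(M_1,\dots,M_k)$ in powers of the $\overline M_l$. The products that arise in our moments have total degree at most $K$. By Step 2, a product of $r$ factors $\overline M_l$ has mean $O(\hbar^{r/2})$. So $\E\wp_k(v)=\oint G_v^k\,Dz+o(1)$ by \eqref{eq:spitzer}, and only the linear terms contribute to the normalized centered moments. Apply \eqref{eq:dspitzer} in both blocks of each pair in \eqref{eq:wick}. The pair $\beta<\gamma$ then contributes
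\[
\frac{k_\beta k_\gamma}{(2\pi\ii)^2}\oint\oint\frac{G_{v_\beta}(z_1)^{k_\beta}G_{v_\gamma}(z_2)^{k_\gamma}}{(z_1-z_2)^2}\,dz_1\,dz_2.
\]
On the contours of Step 1 for two variables, this integrand is $\lesssim|\theta_1\theta_2|^{\delta-1}$. Both claims follow from \eqref{eq:G} and dominated convergence.
\end{proof}

\section{The Complex Structure}\label{sec:cpx}

Let $\sL$ be the set of $(x,y)\in I\times\R$ for which $f_x(z)=-y$ has a root in $\HH$. Section \ref{sec:end} identifies $\sL$ with the liquid region. Here we prove the following theorem and evaluate the integrals of Theorem \ref{thm:asymp}.

\begin{theorem}\label{thm:diffeo}
For $(x,y)\in\sL$ the root $\zeta(x,y)\in\HH$ is unique, and $\zeta:\sL\to\HH$ is a diffeomorphism.
\end{theorem}

\subsection{The level curve}
By \eqref{eq:f}, the function $f_x$ is holomorphic on the Riemann sphere minus $S_x$, and is real at the real points there. Its derivative is a nonzero rational function. The substitution $u=e^\xi/\tau_j$ gives
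\begin{equation}\label{eq:poisson}
\Im f_x(z)=\Im z\int_0^\infty\frac{\omega_x(u)\,du}{|z-u|^2}.
\end{equation}
Here $\omega_x$ is a step function that is at least $1/p$ on $S_x^-$, at most $-1/p$ on $S_x^+$, and zero elsewhere, up to finitely many points. The key fact is that it changes sign only once.

\begin{lemma}\label{lem:curve}
Let $\rho$ be a crossing point for $x$. There is a continuous curve from $\rho$ to $-\rho$ in $\HH\cup\R\cup\{\infty\}$ along which $f_x$ is real and strictly increasing. It avoids $S_x\setminus\{\rho\}$ and is smooth except at finitely many points. It contains every $z\in\HH$ with $\Im f_x(z)=0$, and $f_x'(z)\ne0$ at those points.
\end{lemma}

\begin{proof}
Use the coordinate $w=\frac{z-\rho}{z+\rho}$, and write $f$ for $f_x$ as a function of $w$. Poisson integrals are conformally invariant, so
\[
\Im f=\Im w\cdot J(w),\qquad J(w)=\int_{-1}^1\frac{\omega(s)\,ds}{|w-s|^2},\qquad s\,\omega(s)\le0.
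\]
The function $J$ extends continuously to real $w\ne0$, with values in $[-\infty,\infty]$. It is $+\infty$ on the image of $S_x^-$, is $-\infty$ on the image of $S_x^+$, and equals $f'(w)$ at the other real points.

Write $w=Re^{\ii\theta}$. Since $|w-s|^2=R^2+s^2-2Rs\cos\theta$ and $s\,\omega(s)\le0$, we have
\[
\partial_\theta J>0\qquad(0<\theta<\pi).
\]
Let $\theta(R)\in[0,\pi]$ be the unique minimizer of $|J|$ on the semicircle of radius $R$. It is continuous in $R$. Our curve is $w(R)=Re^{\ii\theta(R)}$. It contains all zeros of $\Im f$ in $\HH$.

If $\theta(R)=0$, then $J(R)\ge0$. If $\theta(R)=\pi$, then $J(-R)\le0$. In either case $w(R)$ is outside the image of $S_x$. Apart from the finitely many zeros of $f'$, the inequality is strict. The curve then stays real nearby, and $\frac d{dR}f(w(R))=|J|>0$.

If $0<\theta(R)<\pi$, then $J=0$ and the curve is smooth by the implicit function theorem. Also $\Re(wf')=\partial_\theta\Im f>0$, so $f'\ne0$. Along the curve $df$ is real and
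\[
d\log R=\Re\frac{dw}w=df\cdot\Re\frac1{wf'}.
\]
So again $f$ increases with $R$.
\end{proof}

For every $y\in\R$, let $\zeta(x,y)$ be the point of the curve where $f_x=-y$. Outside the range of $f_x$ on the curve, put $\zeta=\rho$ for $y\ge-f_x(\rho)$ and $\zeta=-\rho$ for $y\le-f_x(-\rho)$. Then $\zeta$ is continuous in $y$ and never lies in $S_x$, because $f_x(\rho)=-\infty$ at a singular point by \eqref{eq:local}.

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
By Lemma \ref{lem:curve}, a root in $\HH$ is unique and simple. Differentiating \eqref{eq:f} gives
\begin{equation}\label{eq:dx}
\partial_xf_x(z)=\frac1p\sum_{j=1}^p\frac{\tau_jz}{e^x-\tau_jz}.
\end{equation}
Thus $f_x(z)$ is smooth on $I\times\HH$, so $\sL$ is open and $\zeta$ is smooth on it. Fix $z\in\HH$. By \eqref{eq:dx}, $\partial_x\Im f_x(z)>0$. By \eqref{eq:poisson}, $\Im f_x(z)$ is negative for $x$ near $V_0$ and positive for $x$ near $V_n$. So it vanishes at exactly one $x$, which depends smoothly on $z$. Together with $y=-f_x(z)$ this is a smooth inverse of $\zeta$.
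\end{proof}

\subsection{Contour integrals as vertical integrals}
Values at real points are taken as limits from $\HH$.

\begin{lemma}\label{lem:line}
Let $\Gamma$ be a contour for $x$ through $\rho$. Let $\phi$ be holomorphic off $[0,\infty)$, real on $(-\infty,0)$, and bounded near $\rho$. Suppose that $\phi|_\HH$ continues analytically across $(0,\infty)\setminus S_x$, and grows at most logarithmically at the points of $\{0,\infty\}\setminus S_x$. Then for $c>0$,
\[
\frac1{2\pi\ii}\oint_\Gamma e^{cf_x}\,d\phi=-\frac c\pi\int_\R\Im\phi(\zeta(x,y))\,e^{-cy}\,dy.
\]
\end{lemma}

\begin{proof}
Let $F=e^{cf_x}$. By symmetry the left side is $\frac1\pi\Im\int F\,d\phi$ over the upper half of $\Gamma$. Continuing this path along the negative axis to $-\rho$ changes nothing. Integration by parts gives
\[
-\frac1\pi F(\rho)\Im\phi(\rho)-\frac1\pi\Im\int_\rho^{-\rho}\phi\,dF,
\]
where the first term is $0$ if $x$ is singular. By the hypotheses and \eqref{eq:local}, a primitive of $\phi\,dF$ on $\HH$ extends continuously to the curve of Lemma \ref{lem:curve}, and analytically at all but finitely many of its points. So we may integrate along that curve, where $F=e^{-cy}$. This yields the part $-f_x(-\rho)<y<-f_x(\rho)$ of the right side. The first term is the part $y\ge-f_x(\rho)$. For the remaining $y$ we have $\Im\phi(\zeta)=0$.
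\end{proof}

The next proof uses two standard facts. The Cauchy integral of a H\"older function over a piecewise smooth Jordan curve without cusps is bounded, and jumps by that function across the curve. A bounded superharmonic function $U$ on $\HH$ that tends to $0$ at all but one point of $\R\cup\{\infty\}$ is the Green potential of $-\Delta U$. The latter follows from the extended maximum principle and the Riesz decomposition \cite[Chapters 3, 4]{R}.

\begin{lemma}\label{lem:green}
For $x_1\le x_2$ and $c_1,c_2>0$,
\[
\mathcal C(x_1,c_1;x_2,c_2)=\frac{c_1c_2}\pi\iint_{(x_i,y_i)\in\sL}\Gr\big(\zeta(x_1,y_1),\zeta(x_2,y_2)\big)e^{-c_1y_1-c_2y_2}\,dy_1\,dy_2.
\]
\end{lemma}

\begin{proof}
Let $f=f_{x_1}$ and $F=e^{c_1f}$. The Cauchy integral over $\Gamma_1$ splits $F=F^-+F^+$, where $F^\pm$ is holomorphic on the sphere minus $S_{x_1}^\pm$ and
\[
F^-(w)=\frac1{2\pi\ii}\oint_{\Gamma_1}\frac{F(z)\,dz}{w-z}\qquad\text{outside }\Gamma_1.
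\]
Both parts are real at the real points of their domains. They are bounded near $\rho_1$, because $F$ is bounded there and H\"older on $\Gamma_1$. On $\HH$ define
\[
U=\begin{cases}\Im F^-&\text{where }\Im f\le0,\\ \Im F^--\Im F=-\Im F^+&\text{where }\Im f\ge0.\end{cases}
\]
This function is continuous, and harmonic off the level curve. Near the curve use the conformal coordinate $f=-y+\ii\eta$, in which $U=\Im F^--\mathbf 1_{\eta>0}e^{-c_1y}\sin c_1\eta$. Hence $-\Delta U$ is the measure $c_1e^{-c_1y}dy$ on the curve.

By \eqref{eq:poisson}, $\Im f>0$ near the points of $S_{x_1}^-\setminus\{\rho_1\}$, and $\Im f<0$ near the points of $S_{x_1}^+\setminus\{\rho_1\}$. So $U$ tends to $0$ at every boundary point other than $\rho_1$, and $U$ is bounded. Therefore
\[
U(w)=c_1\int_{(x_1,y)\in\sL}\Gr(\zeta(x_1,y),w)\,e^{-c_1y}\,dy.
\]
Since $S_{x_1}^-\subset S_{x_2}$, Lemma \ref{lem:line} applies at $x_2$ with $\phi=F^-$. It gives
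\[
\mathcal C=-\frac1{2\pi\ii}\oint_{\Gamma_2}e^{c_2f_{x_2}}\,dF^-=\frac{c_2}\pi\int_\R\Im F^-(\zeta(x_2,y))\,e^{-c_2y}\,dy.
\]
Real values of $\zeta(x_2,y)$ contribute nothing. At the other values $\Im f_{x_1}\le\Im f_{x_2}=0$ by \eqref{eq:dx}, so $\Im F^-=U$ there.
\end{proof}

\section{Limit Shape and Fluctuations}\label{sec:end}

Call a sequence $v$ \emph{separated} if $|v-V_\ell^\e|\to\infty$ for every singular $V_\ell$. By Lemma \ref{lem:gap}(ii), $g(v)/\e\to\infty$ for such $v$. So Theorem \ref{thm:asymp} applies to moments of every order.

\subsection{Proof of Theorem \ref{thm:LLN}}
Define
\begin{equation}\label{eq:H}
\cH(x,y)=\int_{-\infty}^y\Big(1-\frac1\pi\arg\zeta(x,y')\Big)dy'.
\end{equation}
It vanishes for $y\le-f_x(-\rho)$. Lemma \ref{lem:line} with $\phi=\log(-z)$ gives \eqref{eq:laplace}, on any contour for $x$. In particular $\cH$ does not depend on $\rho$.

Let $v$ be separated with $\e v\to x$. By \eqref{eq:X} and Theorem \ref{thm:asymp}, $\alpha\e X_k(v)\to\int\cH(x,y)e^{-k\ft y}dy$ in probability for all $k\ge1$. In the variable $e^{-\ft y}$ these are the moments of the positive measure $\alpha\e h(v,y/\e)e^{-\ft y}dy$, and the limit measure has compact support. So the measures converge weakly in probability. The functions $\alpha\e h(v,y/\e)$ are nonnegative, nondecreasing and $1$-Lipschitz in $y$, so they converge uniformly for $y$ bounded above. By \eqref{eq:interlace}, the same holds for every $v$ with $\e v\to x$, and $\cH$ is $1$-Lipschitz in $x$.

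It remains to find $\partial_x\cH$. Let $x\notin\{V_\ell\}$ be nonsingular, so that one crossing point serves all nearby $x$. Put $\phi=\frac1p\sum_j\log(1-\tau_je^{-x}z)$. Its finite singularities lie in $S_x$, and \eqref{eq:dx} reads $\partial_xf_x=-z\phi'$. Differentiating \eqref{eq:laplace} and applying Lemma \ref{lem:line}, we get
\[
\frac d{dx}\int\cH(x,y)e^{-cy}dy=\frac1\pi\int\Im\phi(\zeta(x,y))e^{-cy}dy.
\]
Since $\cH$ is Lipschitz, uniqueness of Laplace transforms gives
\begin{equation}\label{eq:grad}
\nabla\cH=\frac1\pi\Big(\frac1p\sum_{j=1}^p\arg(1-\tau_je^{-x}\zeta),\ \pi-\arg\zeta\Big)
\end{equation}
almost everywhere. The right side is continuous on $\sL$, so \eqref{eq:grad} holds at every point of $\sL$. \qed

\subsection{Proof of Theorem \ref{thm:GFF}}
By \eqref{eq:grad} and \eqref{eq:slope}, the points of $\sL$ are liquid and have complex slope $e^{-x}\zeta$. Outside $\sL$ the point $\zeta$ is real or infinite. If $\zeta\ne0,\infty$, then \eqref{eq:H} gives $p_1\in\{0,1\}$. If $\zeta\in\{0,\infty\}$, the level curve arrives and leaves along branches of $\{\Im f_x=0\}$ with different directions. Then $\arg\zeta$ jumps, and $\partial_y\cH$ does not exist. So $\sL$ is the liquid region, and Theorem \ref{thm:diffeo} gives the first assertion.

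Suppose that all $v_\beta$ are separated, and order them along a subsequence. By Theorem \ref{thm:asymp}, the joint moments of the $\overline X_{k_\beta}(v_\beta)$ converge to those of a centered Gaussian vector. Put $c_\beta=k_\beta\ft$. By \eqref{eq:X} and $\hbar\sim\alpha\ft^2\e^2$, its covariance for $\beta\le\gamma$ is
\[
\frac{\alpha\ft^2k_\beta k_\gamma}{\alpha^2c_\beta^2c_\gamma^2}\,\mathcal C(x_\beta,c_\beta;x_\gamma,c_\gamma)=\frac1{\alpha\pi}\iint\Gr\big(\zeta(x_\beta,y),\zeta(x_\gamma,y')\big)e^{-c_\beta y-c_\gamma y'}\,dy\,dy',
\]
by Lemma \ref{lem:green}. This proves the theorem for separated sequences.

In general, along a subsequence, each $v_\beta$ is either separated or at a fixed distance from some $V_\ell^\e$ with $V_\ell$ singular. In the second case the next lemma lets us replace $v_\beta$ by the separated sequence $V_\ell^\e+i(\e)$, where $i(\e)\to\infty$ slowly enough. So the lemma completes the proof.

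\begin{lemma}
Let $V_\ell$ be singular, and let $v-V_\ell^\e$ and $v'-V_\ell^\e$ be fixed. Then $\Delta=X_k(v)-X_k(v')$ satisfies $\Delta-\E\Delta\to0$ in probability.
\end{lemma}

\begin{proof}
Take $A$ from Theorem \ref{thm:asymp} for $K=2k$ and $x_1=x_2=V_\ell$, and consider the tilted measure $\P'$. Suppose that $a<v<b$ and $\log(u_b/u_a)<A\e$. For small $\e$, Lemma \ref{lem:gap}(i) gives $a<V_\ell^\e<b$ and $b-a<A$, so $u_a$ is one of the tilted parameters. Hence after tilting $g(v)\ge A\e$, and likewise $g(v')\ge A\e$. Under $\P'$ the variances of $X_k(v)$ and $X_k(v')$ and their covariance therefore have the same limit. Thus $\Delta-\E'\Delta\to0$ in $\P'$-probability.

We transfer this to $\P$. Let $\Sigma=\e\sum_a(|\pi^{a+1/2}|-|\pi^{a-1/2}|)$, summed over the tilted $a$, and let $\Lambda(\theta)=\log\E e^{-\theta\Sigma}$. Multiplying these $u_a$ by $e^{-\theta\e}$ multiplies the weight of $\pi$ by $e^{-\theta\Sigma}$. We have $\frac{1-t^r}{1-q^r}\le\max(1,1/\alpha)$, so the product formula for $Z$ gives, for $\theta\ge0$,
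\[
\Lambda''(\theta)\lesssim\e^2\sum_{a\text{ tilted}}\ \sum_{b>a}\ \sum_{r\ge1}r\Big(\frac{u_a}{u_b}\Big)^r\le\sum_{a\text{ tilted}}\ \sum_{b>a}\frac{\e^2}{\log^2(u_b/u_a)}\lesssim1.
\]
The last bound holds because, for each tilted $a$, the numbers $\e^{-1}\log(u_b/u_a)$ are at least $1$ by Lemma \ref{lem:gap}(i), and form at most $np$ arithmetic progressions of difference $p$. So there is a constant $C_0$ with $\operatorname{Var}\Sigma\le C_0$ and
\[
\frac{d\P'}{d\P}=e^{-A\Sigma-\Lambda(A)}\ge e^{-A\overline\Sigma-C_0A^2}.
\]
For any event $\mathcal E$ and any $R>0$, it follows that $\P(\mathcal E)\le C_0R^{-2}+e^{AR+C_0A^2}\P'(\mathcal E)$. Hence $\Delta-\E'\Delta\to0$ in $\P$-probability as well.

It remains to change the centering. By \eqref{eq:interlace}, $X_k$ changes by a factor in $[t^k,1]$ from one slice to the next. So $|\Delta|\lesssim\e X_k(v'')$ for a separated $v''$ with $\e v''\to V_\ell$. By Theorem \ref{thm:asymp} the right side is bounded in $L^2(\P)$. Thus the constants $\E'\Delta$ are bounded, and $\Delta-\E'\Delta\to0$ in $L^1(\P)$. Taking means gives $\E\Delta-\E'\Delta\to0$.
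\end{proof}

\end{document}
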